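# A short proof of Nieper-Wißkirchen's formula for the genera of generalised Kummer varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nieper-Wißkirchen expressed every complex genus of the generalised Kummer varieties through the Hilbert schemes of points of one surface with $c_1^2\neq0$. His proof rests on an extension of the universality theorem of Ellingsrud, Göttsche and Lehn. We give a direct proof that uses no universality theorem. Both sides of the formula compute the multiplicity of the small diagonal in a certain homology class, and a partition of unity shows that this multiplicity does not depend on the surface.

## 1. Introduction

A *surface* is a compact connected complex manifold of dimension two. Let $X^{[n]}$ be the Hilbert scheme of $n$ points on a surface $X$ (the Douady space, if $X$ is not algebraic). Let $\rho:X^{[n]}\to X^{(n)}$ be the Hilbert–Chow map to the symmetric product. For a two-dimensional complex torus $A$, let $s:A^{(n)}\to A$ be the summation map. The generalised Kummer variety $K_n$ is the fibre of $s\rho$ over $0$.

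Let $\phi$ be a complex genus with values in a $\mathbb Q$-algebra $R$, and let $f\in1+xR[[x]]$ be its characteristic series. For a compact complex manifold $M$ with Chern roots $\gamma_i$, put
$$\Phi(M)=\prod_i f(\gamma_i),\qquad \phi_t(M)=\int_M\Phi(M)\,e^{tc_1(M)}.$$
Thus $\phi_0=\phi$. Write $\phi_t(H_X)=\sum_{n\ge0}\phi_t(X^{[n]})z^n$.

**Theorem.** *For every surface $X$ and every two-dimensional complex torus $A$,*
$$\Big(\int_Xc_1(X)^2\Big)\sum_{n\ge1}\phi(K_n)z^n=\Big(z\frac{d}{dz}\Big)^2\log\frac{\phi_1(H_X)\,\phi_{-1}(H_X)}{\phi(H_X)^2}.$$

For $X$ projective with $\int_Xc_1(X)^2\ne0$, this is the main theorem of Nieper-Wißkirchen [NW, Theorem 1]. Both sides are additive under disjoint unions in $X$, so connectedness is no restriction.

### Previous work

To my knowledge, the proof in [NW] is the only one in the literature for arbitrary genera. Its main input is the universality theorem [EGL, Theorem 4.2], in a version for several bundles that [NW] obtains by remarking that the proof generalises. That proof is a recursion over all tautological integrals on the spaces $X^{[n]}\times X^m$. It uses the geometry of nested Hilbert schemes, K-theoretic formulas for the tangent and tautological bundles, and Riemann–Roch without denominators. Nieper-Wißkirchen then twists by line bundles on $A$, applies the seesaw principle, and extracts a leading term.

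Other methods give related results. Göttsche and Soergel [GS] computed the $\chi_y$-genus of $K_n$. Oberdieck, Song and Voisin [OSV] computed Chern character numbers of $K_n$ with Nakajima operators. Rennemo [R1], following J. Li [L], gave a topological proof of a more general universality theorem.

### What is new

The contribution of this note is the proof. It needs no nested Hilbert schemes, tautological sheaves, formula for the tangent bundle, Riemann–Roch theorem or seesaw argument. It also does not use projectivity.

Instead, we choose connections on the $X^{[n]}$ that split as direct sums when the points separate into distant clusters. The cumulants of their Chern–Weil forms then vanish *pointwise* away from the small diagonal. The Theorem requires only the top-dimensional part of the resulting class on the diagonal, and this can be read off in a single coordinate ball. We therefore do not reprove universality, and we avoid the relative Hilbert schemes and classifying maps of [L, R1].

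Several ingredients have precedents. Cumulants are the classical Ursell functions of statistical mechanics. Their use to localise on the small diagonal of a Hilbert scheme is due to Li [L]; see also [R1, Bé], and [O, Lemma 5.3.4] and [R2] for K-theory. Exponential formulas in the homology of symmetric products appear for Hirzebruch classes in [CMOSY]. Morrison and Shen [MS] use the group law of $A$ in a similar way for motivic classes. The covering in (c) below is also used in [NW].

## 2. Standard facts

The coefficient of $z^n$ on either side of the Theorem is a polynomial over $\mathbb Q$ in finitely many coefficients of $f$. So we may assume $R=\mathbb C$. All homology and cohomology groups have complex coefficients.

Let $\pi:X^n\to X^{(n)}$ be the quotient map and $p_i:X^n\to X$ the projections. Let $\Delta:X\to X^n$ be the diagonal, and put $\delta=\pi\Delta$. Besides Chern–Weil theory, we use four classical facts.

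**(a) Local structure** ([F]; [dCM] in the analytic case). The space $X^{[n]}$ is a compact connected complex manifold of dimension $2n$, and $\rho$ is an isomorphism over the locus of distinct points. The subschemes supported in an open set $U\subset X$ form an open set $U^{[n]}$, which depends only on the complex manifold $U$. The map $(Z_1,Z_2)\mapsto Z_1\sqcup Z_2$ is a local biholomorphism from the set of disjoint pairs in $X^{[k]}\times X^{[l]}$ to $X^{[k+l]}$.

**(b) The map $\rho$ is crepant** ([Be, §6], [BK, §7.4]). The canonical bundles of $X^n$ and $X^{[n]}$ are the pull-backs of the canonical line bundle of $X^{(n)}$. This statement is local over $X^{(n)}$, so it also holds for non-algebraic $X$. It gives a class $\lambda_n\in H^2(X^{(n)})$ with
$$\pi^*\lambda_n=\sum_ip_i^*c_1(X),\qquad \rho^*\lambda_n=c_1(X^{[n]}).$$

**(c) The Kummer covering** ([Be, §7]). Let $m_n:A\to A$ be multiplication by $n$. The translation map $\nu:A\times K_n\to A^{[n]}$ is the base change of $m_n$ along $s\rho$. So it is an unramified covering of degree $n^4$, and $s\rho\nu=m_n\circ\mathrm{pr}_A$.

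**(d) Integration over subvarieties** (Lelong; see [GH, Chapter 0]). Let $Y$ be a compact analytic subvariety of pure dimension in a complex manifold. The integral of a smooth form over the regular part of $Y$ converges absolutely. For a closed form it equals the pairing with the fundamental class $[Y]$. In particular, it vanishes on exact forms.

## 3. Both sides compute the same number

Addition of zero-cycles, $X^{(k)}\times X^{(l)}\to X^{(k+l)}$, makes
$$\mathcal H(X)=\prod_{n\ge0}H_{\mathrm{even}}(X^{(n)})\,z^n$$
a commutative ring. Consider the element
$$h_X=\sum_{n\ge0}\rho_*\big(\Phi(X^{[n]})\cap[X^{[n]}]\big)z^n,$$
whose constant term is $1$.

**Proposition.** *Let $X$ and $X'$ be surfaces, and let $n\ge1$. The coefficient of $z^n$ in $\log h_X$ has the form $\delta_*\alpha_n$, where*
$$\alpha_n=a_n[X]+(\text{classes of lower dimension})\in H_{\mathrm{even}}(X).$$
*The same holds for $X'$, with the same number $a_n$.*

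We prove the Proposition in §4. The Theorem follows from it by applying two ring homomorphisms.

*Proof of the Theorem.* Fix $n\geq 1$ and take $X'=A$.

**The surface $X$.** Pull-back along a quotient by a finite group is injective on cohomology. So (b) shows that $\lambda_{k+l}$ pulls back to $\lambda_k\times1+1\times\lambda_l$ under addition of cycles. Hence pairing the coefficient of $z^k$ with $e^{t\lambda_k}$, for each $k$, is a ring homomorphism $\mathcal H(X)\to\mathbb C[[z]]$.

By (b), this homomorphism sends $h_X$ to $\phi_t(H_X)$, and $\delta^*\lambda_n=nc_1(X)$. Therefore
$$[z^n]\log\phi_t(H_X)=\big\langle e^{tnc_1(X)},\alpha_n\big\rangle=\frac{t^2n^2a_n}{2}\int_Xc_1(X)^2+(\text{terms of degree}\le1\text{ in }t).$$
Take the second difference at $t=-1,0,1$, and note that $(z\,d/dz)^2$ multiplies the coefficient of $z^n$ by $n^2$. We find that the coefficient of $z^n$ on the right side of the Theorem is
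$$n^4a_n\int_Xc_1(X)^2.\tag{1}$$

**The torus $A$.** Give $H_{\mathrm{even}}(A)$ the Pontryagin product, induced by the group law. Then $s_*:\mathcal H(A)\to H_{\mathrm{even}}(A)[[z]]$ is a ring homomorphism.

Let $k\geq1$. Since $TA$ is trivial, (c) gives $\nu^*\Phi(A^{[k]})=1\times\Phi(K_k)$. By the projection formula,
$$(s\rho)_*\big(\Phi(A^{[k]})\cap[A^{[k]}]\big)=k^{-4}\phi(K_k)\,m_{k*}[A]=\phi(K_k)[A].$$
Thus $s_*h_A=1+[A]\sum_{k\ge1}\phi(K_k)z^k$. The Pontryagin square of $[A]$ lies in $H_8(A)=0$, so
$$s_*\log h_A=[A]\sum_{k\ge1}\phi(K_k)z^k.$$
Since $s\delta=m_n$ has degree $n^4$, the Proposition shows that the coefficient of $[A]z^n$ on the left is $n^4a_n$. Hence
$$\phi(K_n)=n^4a_n.\tag{2}$$
Together, (1) and (2) prove the Theorem. ∎

## 4. Proof of the Proposition

Let $B_r\subset\mathbb C^2$ be the open ball of radius $r$ about $0$. On each of $X$ and $X'$, choose a holomorphic chart onto $B_4$ and a Riemannian metric that is Euclidean on $B_3$. We regard $B_1$ as a subset of both surfaces. On $B_1$ both distance functions are Euclidean.

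The *gap* of a decomposition $Z=Z_1\sqcup Z_2$ into nonempty subschemes is the distance between the supports of $Z_1$ and $Z_2$.

### Step 1. Split connections

Let $\nabla_1,\dots,\nabla_n$ be smooth connections on the complex vector bundles $TX^{[1]},\dots,TX^{[n]}$. Call this sequence *$\varepsilon$-split* if, whenever $k+l\le n$, the local biholomorphism in (a) identifies $\nabla_{k+l}$ with $\nabla_k\oplus\nabla_l$ on the open set of pairs with gap $>\varepsilon$.

**Lemma.** *For all $n$, all $\varepsilon>0$ and all $0<r<1$, there are $\varepsilon$-split sequences of length $n$ for $X$ and for $X'$ that agree on $B_r^{[k]}$ for every $k\le n$.*

*Proof.* We use induction on $n$, the case $n=0$ being empty. Choose $r<r'<1$, and take $(\varepsilon/2)$-split sequences of length $n-1$ that agree over $B_{r'}$.

Let $V\subset X^{[n]}$ be the open set of subschemes having a decomposition with gap $>\varepsilon/2$. Near a point of $V$, each such decomposition defines a connection $\nabla_k\oplus\nabla_l$. Two decompositions define the same connection: by induction, both give the direct sum over the pieces of their common refinement. So we obtain a connection $D$ on $V$.

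The subschemes having a decomposition with gap $\ge\varepsilon$ form a compact set $C\subset V$. By a partition of unity, there is a connection $\nabla_n$ on $X^{[n]}$ that equals $D$ near $C$. Then $\nabla_1,\dots,\nabla_n$ is $\varepsilon$-split.

Construct $D'$, $C'$ and $\nabla_n'$ for $X'$ in the same way. Inside $B_{r'}^{[n]}$ we have $C=C'$ and $D=D'$. Choose a smooth function $\psi$ with compact support in $B_{r'}^{[n]}$ that equals $1$ on the relatively compact subset $B_r^{[n]}$. Replace $\nabla_n'$ by $\psi\nabla_n+(1-\psi)\nabla'_n$. This connection still equals $D'$ near $C'$, and it agrees with $\nabla_n$ on $B_r^{[n]}$. ∎

Now fix $n$. Choose $\varepsilon$ so that $n\varepsilon$ is smaller than $1/4$ and smaller than the injectivity radii of $X$ and $X'$. Apply the Lemma with $r=1/2$. We describe Steps 2 and 3 for $X$; they apply equally to $X'$.

### Step 2. Chern–Weil forms and their cumulants

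For $k\le n$, let $F_k\subset X^k$ be the set of tuples of distinct points, and let $q:F_k\to X^{[k]}$ be the natural map. Let $\Phi(\nabla_k)$ be the Chern–Weil form representing $\Phi(X^{[k]})$, and put
$$w_k=q^*\Phi(\nabla_k).$$
This form is defined almost everywhere on $X^k$. It is invariant under permutations and has components of even degree only.

Let $Y_k\subset X^k\times X^{[k]}$ be the closure of the graph of $q$. It is an irreducible component of the analytic set $\{(x,Z):\pi(x)=\rho(Z)\}$, and it has degree $k!$ over $X^{[k]}$. For every smooth form $\eta$ on $X^k$,
$$\int_{X^k}w_k\wedge\eta=\int_{Y_k}\Phi(\nabla_k)\wedge\eta .$$
By (d), $w_k$ is integrable and is closed as a current. Its class $[w_k]\in H_*(X^k)$ is the push-forward of $\Phi(X^{[k]})\cap[Y_k]$. Hence
$$\pi_*[w_k]=k!\,\rho_*\big(\Phi(X^{[k]})\cap[X^{[k]}]\big).\tag{3}$$

For a nonempty set $I\subset\{1,\dots,n\}$, write $w_I$ for the form $w_{|I|}$ in the variables $(x_i)_{i\in I}$. Define the *cumulants* $u_I$ recursively by
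$$w_I=\sum_{P}\ \bigwedge_{J\in P}u_J,\tag{4}$$
where $P$ runs over the set partitions of $I$. Then $u_I$ is a symmetric form $u_{|I|}$ in the variables $(x_i)_{i\in I}$. It is a linear combination of products of forms $w_J$ in disjoint sets of variables. So it too is integrable and closed as a current.

By (3), (4) and the exponential formula for set partitions,
$$h_X\equiv\exp\Big(\sum_{k=1}^n\pi_*[u_k]\frac{z^k}{k!}\Big)\pmod{z^{n+1}}.$$
In particular,
$$[z^n]\log h_X=\frac1{n!}\,\pi_*[u_n].\tag{5}$$

### Step 3. The cumulants are supported near the diagonal

We claim that $u_I$ vanishes at every tuple of distinct points that splits into two nonempty parts, indexed by $I_1$ and $I_2$, with gap $>\varepsilon$.

At such a tuple, $w_I=w_{I_1}\wedge w_{I_2}$, because the connections split and $\Phi$ is multiplicative. By induction on $|I|$, the form $u_J$ vanishes there for every proper subset $J\subset I$ that meets both parts. The only remaining terms in (4) come from $P=\{I\}$ and from the partitions refining $\{I_1,I_2\}$. So (4) reads
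$$w_I=u_I+w_{I_1}\wedge w_{I_2},$$
which proves the claim.

Consequently, if $u_n(x)\neq0$, the graph joining $i$ and $j$ whenever $\operatorname{dist}(x_i,x_j)\le\varepsilon$ is connected. Then $\operatorname{dist}(x_1,x_i)\le(n-1)\varepsilon$ for all $i$. So the closed current $u_n$ has compact support in the open set
$$W=\{x\in X^n:\operatorname{dist}(x_1,x_i)<n\varepsilon\text{ for all }i\},$$
and it defines a homology class of $W$.

Sliding each $x_i$ to $x_1$ along the unique shortest geodesic is a homotopy from the inclusion $W\subset X^n$ to $\Delta p_1$. Therefore $[u_n]=\Delta_*p_{1*}[u_n]$. By (5),
$$[z^n]\log h_X=\delta_*\alpha_n,\qquad\text{where }\ \alpha_n=\frac1{n!}\,p_{1*}[u_n].$$

### Step 4. The top coefficient is local

Let $\theta$ be a smooth $4$-form with compact support in $B_{1/4}$ and integral $1$. The coefficient of $[X]$ in $\alpha_n$ is
$$a_n=\frac1{n!}\int_{X^n}u_n\wedge p_1^*\theta .$$
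Since $u_n$ is supported in $W$ and $n\varepsilon<1/4$, the integrand is supported in $(B_{1/2})^n$. On that set, $u_n$ is determined by the connections on the spaces $B_{1/2}^{[k]}$ for $k\le n$. By the Lemma, these are the same for $X$ and $X'$. So both surfaces give the same number $a_n$. This proves the Proposition and completes the proof of the Theorem. ∎
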